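# Sirakov's problem for two Schrödinger equations with unequal frequencies: optimal ranges, uniqueness, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of the attractive two-component cubic Schrödinger system with arbitrary frequencies. On the line we classify them for all parameter values, which solves Sirakov's problem on the optimal existence range in dimension one. In the plane we find the optimal range and prove uniqueness whenever the interaction matrix is positive definite. In dimension three uniqueness fails: in the weak-coupling range there can be three positive solutions, and two of least energy.

## 1. Introduction

Let $N\le 3$ and $\lambda_i,\mu_i,\beta>0$. We consider

$$
-\Delta u+\lambda_1u=\mu_1u^3+\beta uv^2,\qquad -\Delta v+\lambda_2v=\mu_2v^3+\beta u^2v\qquad\text{in }\mathbb R^N. \tag{S}
$$

A *positive solution* has $u,v\in H^1$ and $u,v>0$. Solutions are counted up to a common translation. "Radial" means even when $N=1$. A radial solution is *nondegenerate* if the linearized operator $L$ has trivial kernel on radial $H^1$ pairs.

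Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and let $U_i(x)=\sqrt{\lambda_i/\mu_i}\,Q(\sqrt{\lambda_i}x)$. Write $|\cdot|_p$ for the $L^p$ norm and $\|\phi\|_s^2=\int(|\nabla\phi|^2+s\phi^2)$. Put $\tau(s)=\inf_{\phi\ne0}\|\phi\|_s^2/\int Q^2\phi^2$, so that $\tau(1)=1$. Positive solutions bifurcate from $(U_1,0)$ and $(0,U_2)$ at the principal eigenvalues

$$
\beta_1=\inf_{\phi\neq0}\frac{\|\phi\|_{\lambda_2}^2}{\int U_1^2\phi^2}=\mu_1\tau(\lambda_2/\lambda_1),\qquad 
\beta_2=\inf_{\phi\ne0}\frac{\|\phi\|_{\lambda_1}^2}{\int U_2^2\phi^2}=\mu_2\tau(\lambda_1/\lambda_2).
$$

### Known results

*Existence.* Ambrosetti and Colorado [AC] found a positive solution for $\beta<\min(\beta_1,\beta_2)$ and for $\beta>\max(\beta_1,\beta_2)$. There is none if $\lambda_1\le\lambda_2$ and $\mu_2\le\beta\le\mu_1$, with at least one inequality strict [Si, BWW].

Finding the optimal existence range for $\lambda_1\neq\lambda_2$ is known as *Sirakov's open problem* [Si, WZZ, CLWY]. Chen and Zou [CZ] found an optimal threshold for least energy solutions under ordering assumptions on the coefficients. Wei, Zhong and Zou [WZZ] made partial progress on the problem, including nonexistence and multiplicity results. The integrable case $N=1$, $\mu_1=\mu_2=\beta$ is fully classified; see [GLW].

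*Uniqueness.* For arbitrary frequencies, uniqueness is known for sufficiently small $\beta$ [Ik, WY]. For $\lambda_1=\lambda_2$ it holds whenever $\beta$ lies outside the closed interval between $\mu_1$ and $\mu_2$. Wei and Yao [WY] proved this for $N=1$ and for strong coupling. Chen, Liu, Wei and Yang [CLWY] recently proved it for $N=2,3$ and $\beta<\min(\mu_1,\mu_2)$, by a method that depends on the common frequency.

An, Chern and Shi [ACS] proved one-dimensional uniqueness theorems for certain cooperative systems. The quadratic analogue of (S) has a unique positive solution for all frequencies [Lo, CW].

### New results

**Theorem 1.** *Let $N=1$ and $\kappa=\sqrt{\lambda_2/\lambda_1}$, so that*

$$\beta_1=\frac{\mu_1\kappa(1+\kappa)}2,\qquad \beta_2=\frac{\mu_2(1+\kappa)}{2\kappa^2}.$$

*(a) If $(\beta-\beta_1)(\beta-\beta_2)>0$, there is exactly one positive solution, and it is nondegenerate.*

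*(b) If $\beta=\beta_1=\beta_2$, the positive solutions are the pairs $(u,Cu^\kappa)$ with $C>0$, where $u$ is the even positive $H^1$ solution of $-u''+\lambda_1u=\mu_1u^3+\beta C^2u^{2\kappa+1}$.*

*(c) In all other cases there is no positive solution.*

The formulas for $\beta_i$ hold because $Q=\sqrt2\operatorname{sech}$, and the positive eigenfunction $\operatorname{sech}^{\sqrt s}$ gives $\tau(s)=(s+\sqrt s)/2$.

**Theorem 2.** *Let $N=2$ and $0<\beta<\sqrt{\mu_1\mu_2}$. For any $\lambda_1,\lambda_2>0$, a positive solution exists if and only if $\beta<\min(\beta_1,\beta_2)$. It is then unique and nondegenerate.*

For $N=3$ put $\tau_0=\lim_{s\downarrow0}\tau(s)=\inf\int|\nabla\phi|^2/\int Q^2\phi^2\in(0,1)$.

**Theorem 3.** *Let $N=3$, $\lambda_2=1$ and $\mu_1>\tau_0^2\mu_2$. For every sufficiently small $\lambda_1$ there is $\hat\beta$ with $0<\hat\beta<\min(\beta_1,\beta_2,\sqrt{\mu_1\mu_2})$ such that:*

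*(a) at $\beta=\hat\beta$, two distinct solutions have least energy among positive solutions;*

*(b) for all $\beta$ near $\hat\beta$, there are at least three positive solutions.*

*Moreover $\hat\beta\to\tau_0\mu_2$ as $\lambda_1\to0$. In particular, if $\mu_1=\mu_2$, this happens with $\beta<\min(\mu_1,\mu_2)$.*

Existence in Theorems 1(a) and 2 is due to [AC]. What is new in these theorems is sharp nonexistence and uniqueness among all positive solutions, for all frequencies. Theorem 2 contains the planar case of [CLWY]. Theorem 3 shows that its three-dimensional case does not extend to arbitrary frequencies.

We do not settle $N=2$ with $\beta\ge\sqrt{\mu_1\mu_2}$, nor the exact existence range for $N=3$. We know [WZZ] and [ACS] through their abstracts and later accounts, and claim no priority for any special cases they contain.

### Method

The continuation step in Section 2 parallels part of the approach of Li, Miyagaki and Wang [LMW], who study nodal solutions of the symmetric system in a ball. They follow solutions globally in the coupling. A weighted eigenvalue problem locates the points where a component can vanish, a Liouville theorem gives compactness, and the zeros of $u\pm v$ control the branches. This links general couplings to explicitly solvable ones.

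With unequal frequencies, $u\pm v$ no longer satisfy homogeneous scalar equations. On the line we study the functions $v'/v-c\,u'/u$, $c\in\mathbb R$. We show that each changes sign at most once on $(0,\infty)$, and deduce nondegeneracy.

In the plane, nondegeneracy comes from a sum-of-squares identity. We obtain it by writing variations as displacements of mass, in the spirit of McCann [Mc].

Counting solutions by nondegenerate continuation is also used in [Lo, CW], and oscillation arguments for linearized cooperative systems appear in [ACS]. A scalar precedent for nonuniqueness in $\mathbb R^3$ is [DPG].

## 2. Continuation

We use the following standard facts.

* $Q$ is the only positive radial solution of its equation that tends to zero at infinity. It minimizes $\|\phi\|_1^2/|\phi|_4^2$, and $-\Delta+1-3Q^2$ has trivial radial kernel [Kw, We].
* For $\beta>0$, positive solutions of (S) are smooth and decay exponentially. After a translation they are radial, with $u',v'<0$ for $r>0$ ([BS]; for $N=1$ see [Ik, Lo]).
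* By linear ODE asymptotics, $-u'/u\to\sqrt{\lambda_1}$ and $-v'/v\to\sqrt{\lambda_2}$ as $r\to\infty$.

We also have $u''(0),v''(0)<0$. Indeed, $\Delta u/u$ is strictly increasing in $r$, so $\Delta u(0)\ge0$ would force $u'>0$.

**Lemma 2.1.** *Let $N\in\{1,2\}$.*

*(i) A nondegenerate radial positive solution persists, as a locally unique radial positive solution, under small changes of the parameters.*

*(ii) Consider a continuous path of parameters with $\lambda_i,\mu_i>0$, $\beta\ge0$ and $\beta\notin\{\beta_1,\beta_2\}$. If all radial positive solutions along it are nondegenerate, their number is finite and constant.*

*Proof.* (i) Apply the implicit function theorem in $H^2_{\rm rad}\times H^2_{\rm rad}$. At the original solution, $0$ is the lowest eigenvalue of $-\Delta+\lambda_1-\mu_1u^2-\beta v^2$, and it is simple and isolated. The perturbed $u$ lies in the kernel of a nearby operator. It is therefore still a first eigenfunction, and is positive. The same holds for $v$.

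(ii) By (i), it suffices to prove compactness. Let $(u_k,v_k)$ be radial positive solutions whose parameters converge on the path. We pass to subsequences freely.

Suppose that $M_k=\max(u_k(0),v_k(0))\to\infty$, say with $M_k=u_k(0)$. Then $M_k^{-1}u_k(x/M_k)$ converges locally to some $\bar u\geq0$ with $\bar u(0)=1$ and $-\Delta\bar u\ge\mu_1\bar u^3$. This is impossible, since nonnegative superharmonic functions are constant for $N\le2$.

Hence $(u_k,v_k)$ converges in $C^2_{\rm loc}$ to a nonnegative, radially nonincreasing solution $(u,v)$. Let $(\ell_1,\ell_2)$ be its limit at infinity. If $\ell_1>0$, the equation forces $\lambda_1=\mu_1\ell_1^2+\beta\ell_2^2$. On $r>0$, the function $-u_k'$ is a positive supersolution of

$$-\Delta+(N-1)r^{-2}+\lambda_1-3\mu_1u_k^2-\beta v_k^2 .$$

So this operator has nonnegative first Dirichlet eigenvalue on $\{R<r<2R\}$. But if we take first $R$ and then $k$ large, its potential there is close to $-2\mu_1\ell_1^2<0$, a contradiction. Thus $\ell_1=0$, and likewise $\ell_2=0$.

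By monotonicity, $u_k$ and $v_k$ are uniformly small outside a fixed ball. Comparison gives $u_k/u_k(0),\,v_k/v_k(0)\le Ce^{-cr}$, so the convergence holds in $H^2$.

If $v=0$, then $v_k/v_k(0)$ converges to a positive $H^1$ solution of $-\Delta\psi+\lambda_2\psi=\beta u^2\psi$. This forces $u\ne0$, hence $u=U_1$ and $\beta=\beta_1$, which is excluded. Similarly $u\neq0$. So the limit is positive. ∎

## 3. The line

By symmetry assume $\kappa\ge1$. Let $(u,v)$ be an even positive solution, and set

$$X=\beta u^2,\quad Y=\beta v^2,\quad m_i=\frac{\mu_i}{2\beta},\quad p=-\frac{u'}u,\quad q=-\frac{v'}v,\quad n=\frac qp .$$

The functions $p,q$ are odd and positive on $(0,\infty)$, with $p'(0),q'(0)>0$. Thus $n$ is smooth, even and positive, and $n(\infty)=\kappa$. We have $X'=-2pX$, $Y'=-2qY$ and

$$p'=p^2-\lambda_1+2m_1X+Y,\qquad q'=q^2-\lambda_2+X+2m_2Y. \tag{3.1}$$

Differentiating gives

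$$(Xp')'=-2X(2m_1Xp+Yq),\qquad (Yq')'=-2Y(Xp+2m_2Yq). \tag{3.2}$$

Define the positive even functions

$$a(x)=\frac2{XY}\int_x^\infty pXY,\qquad b(x)=\frac2{XY}\int_x^\infty qXY=1-a(x).$$

For $x\ge0$, $a(x)$ is the average of $1/(1+n)$ over $(x,\infty)$ with weight $-(XY)'$. In particular $a(\infty)=a_0:=1/(1+\kappa)$. Integrating (3.2) from infinity, and then using (3.1), we obtain

$$p'=m_1X+bY,\qquad q'=aX+m_2Y, \tag{3.3}$$

$$\lambda_1=p^2+m_1X+aY,\qquad\lambda_2=q^2+bX+m_2Y. \tag{3.4}$$

Finally put

$$w=na-b,\qquad A=a-m_1n,\qquad B=nb-m_2.$$

Direct differentiation and (3.3) give

$$a'=2pw,\qquad (XYw)'=XYan',\qquad pn'=XA-YB, \tag{3.5}$$

$$A'=2pw-m_1n',\qquad B'=bn'-2qw,\qquad (B+w)'=n'+2pw. \tag{3.6}$$

The thresholds enter through the limits of $A$ and $B$ at infinity:

$$A_0=a_0-m_1\kappa=a_0(1-\beta_1/\beta),\qquad B_0=\kappa^2a_0-m_2=\kappa^2a_0(1-\beta_2/\beta).$$

**Lemma 3.1.** *If $\kappa=1$, then $n\equiv1$. If $\kappa>1$, then $n>1$ on $(0,\infty)$, so $Y/X$ is strictly decreasing there.*

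*Proof.* Let $y=q-p$ and $I=(b-a)XY$. Then $I'=-2XYy$ and $I(\pm\infty)=0$. By (3.3) and (3.4),

$$y'+(p+q)y=R:=\lambda_2-\lambda_1-I\,(X^{-1}+Y^{-1}).$$

At a critical point of $I$ we therefore have $I''=2(X+Y)I-2XY(\lambda_2-\lambda_1)$. If $\kappa=1$, the maximum principle gives $I\equiv0$, so $y\equiv0$.

If $\kappa>1$, it gives $I>0$. Hence $R'<0$ at every $x>0$ where $y\le0$. Since $y(\infty)>0$, any component $(x_1,x_2)$ of $\{x>0:y<0\}$ is bounded. It would satisfy $R(x_1)=y'(x_1)\le0\le y'(x_2)=R(x_2)$, which is impossible. So $y\geq0$ on $(0,\infty)$. At a positive zero of $y$ we would have $y'=0$ and $y''=R'<0$, which is also impossible. ∎

**Lemma 3.2.** *If $A_0=B_0=0$, then $n\equiv\kappa$. Otherwise $A_0$ and $B_0$ are nonzero with a common sign $\varepsilon\in\{\pm1\}$, and $\varepsilon A>0$ on $[0,\infty)$. If in addition $\kappa>1$, then $\varepsilon(n-\kappa)<0$ on $(0,\infty)$.*

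*Proof.* Let $z=q-\kappa p$. Equations (3.3) and (3.4) give

$$z'=(a-a_0)(X+\kappa Y)+A_0X-B_0Y,$$

$$(q+\kappa p)z=(a-a_0)(X+\kappa^2Y)-\kappa A_0X+B_0Y.$$

Eliminating $a-a_0$, we get $z'=Dz+(X+\kappa Y)\Gamma(Y/X)$, where

$$D=\frac{(q+\kappa p)(X+\kappa Y)}{X+\kappa^2Y},\qquad \Gamma(t)=\frac{\kappa A_0-B_0t}{1+\kappa^2t}+\frac{A_0-B_0t}{1+\kappa t}.$$

Since $D\ge0$ on $[0,\infty)$, the function $Z=z\exp(-\int_0^xD)$ vanishes at $0$ and at $\infty$. Its derivative has the sign of $\Gamma(Y/X)$.

If $A_0=B_0=0$, then $Z\equiv0$. If $A_0B_0\le0$ and $(A_0,B_0)\neq(0,0)$, then $\Gamma$ has a strict constant sign, which is impossible.

There remains the case $A_0B_0>0$. For $\kappa=1$, Lemma 3.1 gives $A\equiv A_0$. For $\kappa>1$, note that $\varepsilon\Gamma$ is strictly decreasing, so $\varepsilon\Gamma(Y/X)$ is strictly increasing in $x$. Thus $\varepsilon Z$ first decreases and then increases, and so is negative. This proves $\varepsilon(n-\kappa)<0$. Averaging gives $\varepsilon(a-a_0)>0$, whence $\varepsilon A>\varepsilon A_0>0$. ∎

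**Lemma 3.3.** *If $A_0B_0>0$, then $\varepsilon n'\ge0$ and $\varepsilon w\le0$ on $(0,\infty)$.*

*Proof.* The second claim follows from the first by integrating $(XYw)'=XYan'$ from infinity. For the first we may assume $\kappa>1$.

Differentiating $pn'=XA-YB$ and using (3.6), we find

$$(p^2n')'=2p^2(\Theta-pn'),\qquad \Theta:=(X+nY)w+(n-1)YB. \tag{3.7}$$

So $n''=2\Theta$ at positive critical points of $n$, and $3n''(0)=2\Theta(0)$. Also, (3.4) gives

$$\lambda_1(n^2-\kappa^2)=(X+nY)w-nXA+YB .$$

At a critical point of $n$ we have $XA=YB$. If $n>1$ there, it follows that

$$\Theta=(n-1)\Xi,\qquad\text{where}\quad \Xi:=\lambda_1\frac{n^2-\kappa^2}{n-1}+2YB. \tag{3.8}$$

Suppose that $(x_1,x_2)$ is a component of $\{x>0:\varepsilon n'<0\}$. It is bounded, because $\varepsilon(n-\kappa)$ is negative and tends to $0$. Both endpoints are critical points of $n$.

We have $n>1$ on $[x_1,x_2]$. This holds even if $x_1=0$, since then $n(0)>n(x_2)$ when $\varepsilon=1$, and $n(0)\ge\kappa$ when $\varepsilon=-1$. From $\varepsilon n''(x_1)\le0\le\varepsilon n''(x_2)$ we now get

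$$\varepsilon\Theta(x_1)\le0\le\varepsilon\Theta(x_2),\qquad \varepsilon\Xi(x_1)\le0\le\varepsilon\Xi(x_2). \tag{3.9}$$

At $x_1$ we have $\varepsilon YB=\varepsilon XA>0$, so (3.9) forces $\varepsilon w(x_1)<0$. By (3.5), $\varepsilon w<0$ on all of $[x_1,x_2]$.

Writing $\Theta=(X+Y)w+(n-1)Y(B+w)$, we see from (3.9) that $\varepsilon(B+w)>0$ at $x_2$. By (3.6), $\varepsilon(B+w)$ decreases on the interval, so it is positive throughout. Therefore

$$\varepsilon(YB)'=Yb\,\varepsilon n'-2qY\varepsilon(B+w)<0\quad\text{on }(x_1,x_2).$$

The function $(n^2-\kappa^2)/(n-1)=n+1-(\kappa^2-1)/(n-1)$ is increasing in $n>1$. Hence $\varepsilon\Xi$ is strictly decreasing on $[x_1,x_2]$, contradicting (3.9). ∎

**Lemma 3.4.** *If $A_0B_0>0$, the solution is nondegenerate.*

*Proof.* Let $(\phi,\psi)=(uf,vg)$ be an even element of $\ker L$. The linearized equations are

$$(Xf')'=-2X(2m_1Xf+Yg),\qquad (Yg')'=-2Y(Xf+2m_2Yg).$$

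By (3.2), $(p,q)$ solves the same system. Set

$$M=X(pf'-p'f)=\beta(u''\phi-u'\phi'),\qquad \widetilde M=Y(qg'-q'g)=\beta(v''\psi-v'\psi').$$

The sum $M+\widetilde M$ is constant and tends to zero, so $\widetilde M=-M$. Put

$$h=\frac fp-\frac gq,\qquad \sigma=\frac{n^2Y}{X+n^2Y}.$$

On $(0,\infty)$ we then have

$$M'=2XYpq\,h,\qquad h'=\frac{M}{\sigma Xp^2}. \tag{3.10}$$

Suppose $(M,h)\not\equiv(0,0)$. By ODE uniqueness, $M$ and $h$ never vanish together, so $(Mh)'>0$. Since $u''/u'$ and $v''/v'$ are bounded at infinity,

$$Mh=-M\phi/u'-\widetilde M\psi/v'\to0\quad\text{as }x\to\infty.$$

Thus $Mh<0$, and $h$ has no zero in $(0,\infty)$.

Now let $\Omega=M/p+\sigma Xp'h$. By (3.10),

$$\Omega'=\mathcal S h,\qquad \mathcal S:=(\sigma Xp')'+2XYq .$$

We have $\Omega(\infty)=0$, because $\sigma X\le\min(X,n^2Y)$ and $M,Xf,Yg\to0$.

At $x=0$, the relation $M+\widetilde M=0$ reads $Xf+nYg=0$, that is, $\sigma(f-g/n)=f$. So the smooth even function $p\Omega=M+\sigma Xp'(f-g/n)$ vanishes at $0$. It is therefore $O(x^2)$, and $\Omega(0+)=0$.

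To compute $\mathcal S$, use (3.2), (3.3) and the identities

$$\sigma'=2\sigma(1-\sigma)(n'/n+p-q),\qquad (1-\sigma)Y=\sigma X/n^2,\qquad X=(1-\sigma)(X+n^2Y).$$

They give

$$
\begin{aligned}
\frac{n\,\mathcal S}{2\sigma(1-\sigma)X}&=p'n'+q(1-n)(m_1X+bY)+p(1-2m_1n)(X+n^2Y)\\
&=p'n'+pX\big((n+1)A-w\big)+qY(2nA-w).
\end{aligned}
$$

Since $p'>0$, Lemmas 3.2 and 3.3 show that $\varepsilon\mathcal S>0$. So $\Omega$ is strictly monotone, contradicting $\Omega(0+)=\Omega(\infty)=0$.

Hence $M\equiv h\equiv0$, and $(f,g)=c(p,q)$ on $(0,\infty)$. As $f'(0)=0<p'(0)$, we get $c=0$. ∎

*Proof of Theorem 1.* Part (c) is contained in Lemma 3.2.

For (a), move $\lambda_2$ to $\lambda_1$, adjusting $\mu_1,\mu_2$ so that $\beta_1,\beta_2$ stay fixed. By Lemmas 2.1 and 3.4, the number of solutions does not change. At the end of the path $\beta_i=\mu_i$, and Lemma 3.1 gives $v=Cu$. The system then forces $C^2=(\beta-\mu_1)/(\beta-\mu_2)>0$ and reduces to the scalar cubic equation. So the number is one.

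For (b), Lemma 3.2 gives $v=Cu^\kappa$, and $u$ solves the stated scalar equation. Conversely, by phase-plane analysis that equation has exactly one even positive $H^1$ solution. With $v=Cu^\kappa$, its first integral is $p^2=\lambda_1-m_1X-a_0Y$. Using $A_0=B_0=0$, we get

$$\frac{v''}v=\kappa\frac{u''}u+\kappa(\kappa-1)p^2=\lambda_2-\kappa(\kappa+1)m_1X-2\kappa^2a_0Y=\lambda_2-X-2m_2Y.$$

This is the second equation of (S). ∎

## 4. The plane

Let $(u_1,u_2)$ be a radial positive solution in $\mathbb R^2$, with $\beta>0$. Put $\beta_{ii}=\mu_i$ and $\beta_{12}=\beta_{21}=\beta$. A dot denotes $r\,d/dr$. Unless a differential is shown, integrals in this section are over $(0,\infty)$ with respect to $dr/r$. Set

$$X_i=u_i^2,\qquad F_i=-\dot u_i/u_i>0,\qquad G_i=F_i-1,\qquad W_i=2r^2\sum_j\beta_{ij}X_jF_j .$$

Then $\dot X_i=-2F_iX_i$, and (S) reads $\dot F_i=F_i^2+r^2\big(\sum_j\beta_{ij}X_j-\lambda_i\big)$. Hence

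$$\ddot F_i=2F_i\dot F_i+2\dot F_i-2F_i^2-W_i. \tag{4.1}$$

For radial $\phi=(u_1f_1,u_2f_2)$, the quadratic form of $L$ is

$$\mathcal Q(f):=\frac{\langle L\phi,\phi\rangle}{2\pi}=\sum_i\int X_i\dot f_i^2-2\sum_{i,j}\beta_{ij}\int r^2X_iX_jf_if_j .$$

Call $f$ *tame* if it is smooth and even in $r$, and $f,\dot f$ grow at most polynomially.

**Proposition 4.1.** *Let $f$ be tame, with $\int r^2X_if_i=0$ for $i=1,2$. Then $\mathcal Q(f)\ge0$, with equality only if $f$ is a multiple of $(G_1,G_2)$.*

*Proof.* Define

$$\zeta_i=-\frac2{r^2X_i}\int_0^r sX_if_i\,ds=\frac2{r^2X_i}\int_r^\infty sX_if_i\,ds,\qquad \eta_i=\dot\zeta_i,\qquad g_i=f_i+\zeta_i .$$

Then

$$f_i=G_i\zeta_i-\tfrac12\eta_i,\qquad g_i=F_i\zeta_i-\tfrac12\eta_i .$$

The first formula for $\zeta_i$ shows that it is smooth and even. The second, together with $F_i/r\to\sqrt{\lambda_i}$, shows that it grows at most polynomially. The same then holds for $\eta_i$ and $\dot\eta_i$. At the origin, $F_i,\dot F_i,\eta_i=O(r^2)$, and $c_i:=1+\dot F_i/F_i\to3$. Consequently all total derivatives below integrate to zero.

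Drop the index $i$ for the moment. By (4.1),

$$(X\dot F)^{\textstyle\cdot}=X(2\dot F-2F^2-W),\qquad \big(X(F\dot F-F^2)\big)^{\textstyle\cdot}=X(\dot F^2-FW).$$

Since $\dot f=\dot F\zeta-\frac12(\dot\eta-2G\eta)$, it follows that

$$
\begin{aligned}
X\dot f^2+\big(X\dot F\zeta\eta-X(F\dot F-F^2)\zeta^2\big)^{\textstyle\cdot}
&=X\Big[W(F\zeta^2-\zeta\eta)+\dot F\eta^2+\tfrac14(\dot\eta-2G\eta)^2\Big]\\
&=\frac{XW}{F}g^2+\frac X4\Big[(\dot\eta-2G\eta)^2+\Big(4\dot F-\frac WF\Big)\eta^2\Big].
\end{aligned}
$$

Equation (4.1) also gives $\dot c+c^2+(2F-4)c=4\dot F-W/F-3$. Therefore

$$X\Big[(\dot\eta-2G\eta)^2+\Big(4\dot F-\frac WF\Big)\eta^2\Big]=X\big(\dot\eta-(2G+c)\eta\big)^2+3X\eta^2+(Xc\eta^2)^{\textstyle\cdot}.$$

For the interaction terms we have

$$r^2X_iX_j(f_if_j-g_ig_j)=\tfrac12\big(r^2X_iX_j\zeta_i\zeta_j\big)^{\textstyle\cdot}.$$

Integrate these three identities and insert the definition of $W_i$. The terms containing $\mu_1$ and $\mu_2$ cancel, leaving

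$$
\mathcal Q(f)=\frac14\sum_i\int X_i\Big[\big(\dot\eta_i-(2G_i+c_i)\eta_i\big)^2+3\eta_i^2\Big]+2\beta\int r^2X_1X_2F_1F_2\Big(\frac{g_1}{F_1}-\frac{g_2}{F_2}\Big)^2 .
$$

This is nonnegative. If it vanishes, then $\eta_1=\eta_2=0$ and the constants $\zeta_1,\zeta_2$ are equal. ∎

**Corollary 4.2.** *If $0<\beta<\sqrt{\mu_1\mu_2}$, every radial positive solution is nondegenerate.*

*Proof.* Let $\chi_i=u_iG_i=-(u_i+ru_i')$. Differentiating the family $s\,u_i(sx)$ at $s=1$ gives $(L\chi)_i=2\lambda_iu_i>0$.

Let $\phi=(u_1f_1,u_2f_2)$ be a radial element of $\ker L$. We first check that $f$ is tame. For $r\ge R$ with $R$ large, we have $\chi_i>0$, and the matrix potential of $L$ is positive definite with negative off-diagonal entries. Choose $C$ with $C\chi_i>|\phi_i|$ at $r=R$. Testing $L(C\chi\pm\phi)\ge0$ against the negative parts of $C\chi\pm\phi$ on $\{r>R\}$ gives $|\phi_i|\le C\chi_i$ there. So $f_i=O(r)$. Integrating

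$$(X_i\dot f_i)^{\textstyle\cdot}=-2r^2X_i\sum_j\beta_{ij}X_jf_j$$

from infinity then shows that $\dot f_i$ is bounded.

Choose constants $\alpha_i$ with $\int r^2X_i(f_i-\alpha_i)=0$. Since $L\phi=0$, Proposition 4.1 gives

$$0\le\mathcal Q(f-\alpha)=\mathcal Q(\alpha)=-2\int r^2\sum_{i,j}\beta_{ij}(\alpha_iX_i)(\alpha_jX_j).$$

The matrix $(\beta_{ij})$ is positive definite, so $\alpha=0$. By the equality case, $\phi$ is a multiple of $\chi$. Since $L\chi\neq0$, we get $\phi=0$. ∎

*Proof of Theorem 2.* If $\beta<\min(\beta_1,\beta_2)$, decrease $\beta$ to $0$. There the only radial positive solution is $(U_1,U_2)$, which is nondegenerate. Lemma 2.1 and Corollary 4.2 give exactly one solution at the original parameters.

Now let $\beta\ge\min(\beta_1,\beta_2)$. The minimizing property of $Q$ gives $\|\phi\|_{\lambda_i}^2\ge\mu_i|U_i|_4^2|\phi|_4^2$. By Hölder's inequality,

$$\beta_1\ge\mu_2|U_2|_4^2/|U_1|_4^2,\qquad \beta_2\ge\mu_1|U_1|_4^2/|U_2|_4^2 .$$

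Thus $\beta_1\beta_2\ge\mu_1\mu_2>\beta^2$, and after relabelling we have $\beta_2\le\beta<\beta_1$. A solution at $\beta=\beta_2$ would persist for slightly larger $\beta$, by Lemma 2.1(i). So it suffices to treat $\beta_2<\beta<\beta_1$.

Deform $(\mu_1,\mu_2)$ to $(s\mu_1,\mu_2/s)$, with $s$ increasing from $1$. Once $s$ is large, we can move $\lambda_2$ to $\lambda_1$ while keeping $\beta_2<\beta<\beta_1$. The product $\mu_1\mu_2$ is unchanged, so the number of solutions is constant along this path.

At its end, $\lambda_1=\lambda_2$ and $\mu_2<\beta<\mu_1$. Cross-multiplying the equations gives

$$\int_{\mathbb R^2}uv\,[(\mu_1-\beta)u^2+(\beta-\mu_2)v^2]\,dx=0,$$

which is impossible for a positive solution. ∎

## 5. Dimension three

Write $\lambda_1=\lambda$ and $\lambda_2=1$. As $\lambda\to0$, we have $\beta_1\to\infty$ and $\beta_2\to\tau_0\mu_2$. We may therefore assume that $\beta_2<\beta_1$ and $\mu_1-\beta_2^2/\mu_2\ge\gamma$, where $\gamma>0$ is independent of $\lambda$. Throughout, $0\le\beta\le\beta_2$.

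We will show that the rescaled first component of a least energy solution is close either to $Q$ or to $0$. It must then jump from one to the other as $\beta$ increases.

### 5.1. A reduced functional

Let

$$E_\beta(u,v)=\tfrac12\big(\|u\|_\lambda^2+\|v\|_1^2\big)-\tfrac14\int\big(\mu_1u_+^4+2\beta u_+^2v_+^2+\mu_2v_+^4\big),$$

$$\Sigma=\{(\phi,\psi)\in (H^1_{\rm rad})^2:\ \|\phi\|_\lambda=\|\psi\|_1=1,\ \phi_+\ne0,\ \psi_+\neq0\},$$

$$\Phi_\beta(\phi,\psi)=\max_{s,t\ge0}E_\beta(\sqrt s\,\phi,\sqrt t\,\psi),\qquad m(\beta)=\inf_\Sigma\Phi_\beta .$$

Since $\beta^2<\mu_1\mu_2$, we are maximizing a strictly concave quadratic in $(s,t)$. The maximizer is unique and depends continuously on the data, so $\Phi_\beta$ is $C^1$. We call $(u,v)=(\sqrt s\,\phi,\sqrt t\,\psi)$ the *associated pair*. The maximizer is characterized by

$$\int(\mu_1u_+^2+\beta v_+^2)\phi_+^2\ge1,\qquad \int(\beta u_+^2+\mu_2v_+^2)\psi_+^2\ge1, \tag{5.1}$$

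with equality in the first if $s>0$, and in the second if $t>0$. In particular,

$$4\Phi_\beta=s+t=\int(\mu_1u_+^4+2\beta u_+^2v_+^2+\mu_2v_+^4).$$

Restricting the maximum to $t=0$ or to $s=0$ shows that $\Phi_\beta\to\infty$ as $|\phi_+|_4\to0$ or $|\psi_+|_4\to0$. So the sublevel sets of $\Phi_\beta$ are complete. Comparing the quartic terms gives

$$\Phi_\beta\le\Phi_{\beta'}\le\Big(1+\frac{\beta-\beta'}{\sqrt{\mu_1\mu_2}}\Big)\Phi_\beta\qquad\text{for }\beta'\le\beta. \tag{5.2}$$

Thus $m$ is continuous and nonincreasing.

**Lemma 5.1.** *Let $\beta^{(k)}\to\beta<\beta_2$. Suppose $z_k\in\Sigma$, with $\Phi_{\beta^{(k)}}(z_k)$ bounded and $d\Phi_{\beta^{(k)}}(z_k)\to0$. Then a subsequence converges in $\Sigma$, and the pair associated with the limit is a positive solution of (S).*

*Proof.* Write $z_k=(\phi_k,\psi_k)$. We may assume $(s_k,t_k)\to(s,t)$ and $z_k\rightharpoonup(\phi,\psi)$. By (5.1), $s+t>0$.

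The functional $\sqrt{t_k}\,\partial_vE_{\beta^{(k)}}(u_k,v_k)$ vanishes on $\psi_k$, and equals $\partial_\psi\Phi_{\beta^{(k)}}(z_k)$ on $\psi_k^\perp$. Hence it tends to zero. The same holds for the first component.

Suppose $t>0$. The embedding $H^1_{\rm rad}\subset L^4$ is compact, so $v_k$ converges strongly to a nonzero solution of $-\Delta v+v=\mu_2v_+^3+\beta u_+^2v_+$. This solution is positive.

If also $s=0$, then $v=U_2$. Now (5.1) gives $\beta\int U_2^2\phi_+^2\ge1\ge\|\phi_+\|_\lambda^2$, contradicting $\beta<\beta_2$. Symmetrically, $s>0=t$ contradicts $\beta<\beta_1$. So $s,t>0$, and both components converge strongly to positive limits. ∎

In particular, distinct critical points of $\Phi_\beta$ give distinct positive solutions. Conversely, each radial positive solution satisfies (5.1) with equalities, so it is the pair associated with its normalization.

By Ekeland's principle and Lemma 5.1, minimizing sequences are relatively compact for $\beta<\beta_2$. The minimizers give the least energy positive solutions, which we also call minimizers.

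### 5.2. A gap

Let $S=|Q|_4^2$, so that $S|v|_4^2\le\|v\|_1^2$ for all $v$. At $\beta=0$ the only minimizer is $(U_1,U_2)$, and $4m(0)=S^2(\sqrt\lambda/\mu_1+1/\mu_2)$.

Any minimizer satisfies

$$S|v|_4^2\le\mu_2|v|_4^4+\beta\int u^2v^2. \tag{5.3}$$

Square this, divide by $\mu_2|v|_4^4$, and apply Cauchy–Schwarz to get

$$\frac{S^2}{\mu_2}\le\mu_2|v|_4^4+2\beta\int u^2v^2+\frac{\beta^2}{\mu_2}|u|_4^4 .$$

Consequently

$$\gamma|u|_4^4\le4m(\beta)-\frac{S^2}{\mu_2}\le\frac{S^2\sqrt\lambda}{\mu_1}. \tag{5.4}$$

Put $\tilde u(y)=\sqrt{\mu_1/\lambda}\;u(y/\sqrt\lambda)$. By (5.4), $|\tilde u|_4\le C$ uniformly in $\lambda$ and $\beta$.

**Lemma 5.2.** *Let $\lambda^{(k)}\to0$, and let $(u_k,v_k)$ be minimizers for arbitrary couplings in $[0,\beta_2)$. A subsequence of $\tilde u_k$ converges locally uniformly in $\mathbb R^3\setminus\{0\}$, either to $0$ or to $Q$.*

*Proof.* The functions $u_k,v_k,\tilde u_k$ are radially decreasing and bounded in $L^4$. Each is therefore at most $Cr^{-3/4}$. Comparison in the second equation gives $v_k\le Ce^{-r/2}$ outside a fixed ball. Omitting the index $k$, we have

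$$-\Delta\tilde u+\tilde u=\tilde u^3+\frac\beta\lambda\,v(y/\sqrt\lambda)^2\,\tilde u .$$

The last term tends to zero locally uniformly away from the origin. So a subsequence converges to a radial function $w$ satisfying

$$0\le w\le Cr^{-3/4},\qquad (r^2w')'=r^2(w-w^3).$$

Near $0$ the right side is $O(r^{-1/4})$, so $r^2w'$ has a limit. This limit is zero, since otherwise $w$ would be of order $1/r$. Hence $w'=O(r^{-5/4})$ and $w=O(r^{-1/4})$. Repeating the argument gives $w'=O(r^{1/4})$.

Thus $w$ is a regular solution on $\mathbb R^3$ that tends to zero at infinity. By Kwong's theorem, $w=0$ or $w=Q$. ∎

### 5.3. Proof of Theorem 3

By Lemma 5.2, if $\lambda$ is small, then no minimizer with $\beta\in[0,\beta_2)$ has $\tilde u(1)=Q(1)/2$. Fix such a $\lambda$. Let $I_\pm$ be the set of $\beta\in[0,\beta_2)$ for which some minimizer satisfies

$$\pm\big(\tilde u(1)-Q(1)/2\big)>0 .$$

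These two sets cover $[0,\beta_2)$. They are relatively closed, by Lemma 5.1, (5.2) and the gap just noted. Also $0\in I_+\setminus I_-$.

To see that $I_-\neq\emptyset$, let $\phi>0$ be the normalized radial eigenfunction for $\beta_2$, and let $\psi=U_2/\|U_2\|_1$. At $\beta=\beta_2$, the pair $(0,U_2)$ satisfies (5.1) with equalities. So $4m(\beta_2)\le S^2/\mu_2$. By (5.4) and the continuity of $m$, minimizers satisfy $|u|_4\to0$ as $\beta\uparrow\beta_2$. By monotonicity, $\tilde u(1)\to0$.

Since $[0,\beta_2)$ is connected, there is $\hat\beta\in I_+\cap I_-$, and $\hat\beta>0$. This proves (a).

For (b), the minimizers of $\Phi_{\hat\beta}$ form two disjoint nonempty compact sets $K_\pm$. Choose open neighbourhoods $O_\pm$ with disjoint closures. By compactness of minimizing sequences, there is $c$ with

$$m(\hat\beta)<c<\inf_{\Sigma\setminus(O_+\cup O_-)}\Phi_{\hat\beta}.$$

For $\beta$ near $\hat\beta$, (5.2) gives $\Phi_\beta<c$ on $K_\pm$, and $\Phi_\beta>c$ outside $O_+\cup O_-$. Ekeland's principle and Lemma 5.1 give a local minimizer in each of $O_\pm$, at a level below $c$.

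Both local minimizers are pairs of positive functions, so a normalized segment joins them in $\Sigma$. Every path joining them leaves $O_+\cup O_-$. Sublevel sets are complete and the Palais–Smale condition holds, so the mountain pass theorem gives a third critical point, at a level at least $c$. This proves (b).

It remains to locate $\hat\beta$. We know that $\hat\beta<\beta_2\to\tau_0\mu_2$. Suppose that $\hat\beta\le(1-2\delta)\tau_0\mu_2$ along a sequence $\lambda\to0$, for some $\delta>0$. Take minimizers in $K_-$. By Lemma 5.2, $\tilde u\to0$ locally away from the origin.

By (5.4), $u\to0$ in $L^4$, while $v$ is bounded in $H^1_{\rm rad}$. By (5.3), $|v|_4$ stays away from zero. The second equation and the compact embedding then give $v\to U_2$ in $H^1$, so $v^2\to U_2^2$ in $L^{3/2}$. By the definition of $\tau_0$ and Sobolev's inequality, we eventually have

$$\hat\beta\int u^2v^2\le(1-\delta)\int|\nabla u|^2 .$$

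Testing the first equation with $u$ and rescaling gives

$$\delta S|\tilde u|_4^2\le\delta\|\tilde u\|_1^2\le|\tilde u|_4^4\le C .$$

So $\tilde u$ is bounded in $H^1_{\rm rad}$, and hence tends to $0$ in $L^4$. But the same inequalities give $|\tilde u|_4^2\ge\delta S$, a contradiction. Therefore $\hat\beta\to\tau_0\mu_2$. ∎
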